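# The canonical divisibility classifies double covers of even Hirzebruch surfaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Horikawa's two surfaces are the genus 2 case of a pair of double covers which exists in every genus, one with connected branch curve and one without. We determine exactly when the two are diffeomorphic. As a consequence, the minimal surfaces of general type which doubly cover an even Hirzebruch surface, with smooth branch curve, are classified smoothly by their Chern numbers and the divisibility of the canonical class.

In [H1] Horikawa found homeomorphic surfaces of general type, fibered by curves of genus 2, which are not deformation equivalent. His construction makes sense in every genus. Let $\mathbb F_e$ be the Hirzebruch surface with fiber $\ell$ and section $\sigma$ of square $-e$. Write:

- $X(a,b)$ for the double cover of $\mathbb P^1\times\mathbb P^1$ branched along a smooth curve of bidegree $(2a,2b)$;
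- $U_g(n)$ for the double cover of $\mathbb F_{2n}$ branched along $\sigma$ and a smooth curve in $|(2g+1)(\sigma+2n\ell)|$.

For $g,n\ge2$, both $U_g(n)$ and $X(g+1,gn)$ are simply connected minimal surfaces of general type, with

$$K^2=4(g-1)(gn-2),\qquad \chi(\mathcal O)=g(gn-1)+1 .$$

When are they diffeomorphic?

For $g=2$ this is Problem 4.101(A) of [Ki]. Auroux [Au] related the first homeomorphic pair by a Luttinger surgery. Recently Akhmedov and Katzarkov [AK] proved that all the homeomorphic pairs of genus 2 are diffeomorphic, and with Auroux [AAK] that they are symplectomorphic. Other diffeomorphic surfaces which are not deformation equivalent had been found by Manetti [M] and by Catanese and Wajnryb [CW].

In higher genus, homeomorphism does not imply diffeomorphism. The divisibility $\operatorname{div}(S)$ of the canonical class of a minimal surface of general type with $p_g>0$ is an oriented smooth invariant, since $\pm K$ are its only Seiberg–Witten basic classes ([W], [FrM]). It separates the homeomorphic spin surfaces $U_3(6)$ and $X(4,18)$. We show that it is the only obstruction.

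THEOREM 1. *For $g,n\geq2$, the surfaces $U_g(n)$ and $X(g+1,gn)$ are diffeomorphic if and only if $\gcd(n-2,2g-2)$ divides $g-1$.*

*More generally, let $S$ and $S'$ be minimal surfaces of general type, each a double cover of some $\mathbb F_e$, $e$ even, branched along a smooth curve. Then $S$ and $S'$ are diffeomorphic if and only if they have the same $K^2$, $\chi(\mathcal O)$ and $\operatorname{div}$.*

For $n\ge3$ the two surfaces are not deformation equivalent (see the Proposition below). So every genus gives infinitely many diffeomorphic pairs of different deformation types. Among them are spin pairs, such as $U_3(4)$ and $X(4,12)$.

The method applies to Lefschetz fibrations which need not be holomorphic or hyperelliptic. Write $Z_m$ for the untwisted fiber sum of $m$ copies of $Z$, and $\#_\phi$ for the fiber sum with gluing map $\phi$.

THEOREM 2. *Let $Z$ and $Y$ be Lefschetz fibrations of genus $g\ge2$ over $S^2$, each with a section of square $-1$. Suppose that every curve of some chain $c_1,\dots,c_{2g}$ is a vanishing cycle of $Z$. If $m\geq1$ and $m-1$ is prime to $2g-2$, for instance if $m=2$, then the diffeomorphism type of $Z_m\#_\phi Y$ does not depend on $\phi$.*

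Our tool is the move with which Akbulut finished his proof that Scharlemann's manifold is standard [A]: a twist is undone by sliding over a $\pm1$ framed handle. We use it in the form given by Gompf [G], as a twist along a torus in a fishtail neighborhood. The work lies in finding enough fishtails. Torus twists also appear in [AK], and no novelty is claimed here for the Horikawa surfaces themselves.

Throughout, $F$ is a closed oriented surface of genus $g\ge2$, $S^1=\mathbb R/\mathbb Z$, and $t_\gamma$ is the Dehn twist along $\gamma$. We use [GS] for Lefschetz fibrations and branched covers, and [FM] for mapping class groups.

*Constructions and the proofs.* For a Lefschetz fibration $Z$ with fiber $F$, let $Z^\circ$ be the complement of a trivialized open neighborhood of a regular fiber. It fibers over a disc, and $\partial Z^\circ=F\times S^1$. The sum $Z\#_\phi Y$ is $Z^\circ\cup Y^\circ$, glued by $(x,\theta)\mapsto(\phi(x),-\theta)$. We will split a gluing map into two factors, one extending over each side.

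Let $\gamma\subset F$ be an oriented simple closed curve, with coordinates $(x,s)\in S^1\times[0,1]$ on an annulus around it. Let $\rho(s)$ increase from $0$ to $1$, and be constant near the ends. Define a diffeomorphism of $F\times S^1$, supported near the torus $\gamma\times S^1$, by

$$\tau_\gamma^{j,k}(x,s,\theta)=(x+j\rho(s),\,s,\,\theta+k\rho(s)).$$

For coprime $j,k$, a *vanishing disc of slope $(j,k)$ on $\gamma$* is a properly embedded disc in $Z^\circ$ with two properties:

- its boundary is a linear curve of slope $(j,k)$ on $\gamma\times S^1$;
- its self-intersection is $-1$ with respect to the framing $\partial_s$ of its boundary.

For example, a Lefschetz thimble is a vanishing disc of slope $(1,0)$ on its vanishing cycle.

*Fishtail twists.* The first lemma is [G, Lemma 2.2], moved to the boundary. We include the proof because we need the extension itself.

LEMMA 1. *If $Z^\circ$ has a vanishing disc $D$ of slope $(j,k)$ on $\gamma$, then $\tau_\gamma^{j,k}$ extends to a diffeomorphism of $Z^\circ$.*

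*Proof.* Choose linear coordinates $(u,v)$ on $T=\gamma\times S^1$ so that $\partial D$ runs in the $u$ direction. Take a collar of $\partial Z^\circ$ in which $D$ is vertical. It contains $T\times R$, where $R$ is the rectangle spanned by $s$ and the collar coordinate. Choose a small disc $\Omega\subset\operatorname{int}R$ such that $D$ passes through the core of $N=T\times\Omega$. The part $D_0$ of $D$ beyond $N$ meets $N$ only in its boundary, which is a $u$-circle in some $T\times\{z_0\}\subset\partial N$. Put $V=Z^\circ-\operatorname{int}N$.

For a map $\kappa:\partial\Omega\to S^1$ of degree one, let

$$\psi(u,v,z)=(u+\kappa(z),v,z)$$

on $\partial N$. We claim that $\psi$ extends over $V$ so as to be the identity near $\partial Z^\circ$.

After an isotopy we may assume $\kappa=0$ near $z_0$. Let $W$ be the union of a collar of $\partial N$ in $V$ and a neighborhood of $D_0$. This neighborhood is a 2-handle whose framing differs by one from that of $T$. So the far boundary of $W$ is the torus bundle

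$$T\times[0,1]\,/\,(u,v,1)\sim(u+\varepsilon v,v,0),\qquad \varepsilon=\pm1 .$$

Extend $\psi$ as a product over the collar and by the identity over the handle. On the far boundary it has the same formula as before, where now $\kappa$ is real valued with $\kappa(0)=0$ and $\kappa(1)=1$. The maps

$$(u,v,z)\longmapsto(u+t\kappa(z),\,v-\varepsilon t,\,z),\qquad 0\le t\le1,$$

respect the gluing, and form an isotopy from the identity to $\psi$. Running this isotopy in a further collar proves the claim.

Now choose $\tilde\rho:R-\operatorname{int}\Omega\to S^1$ equal to $\rho$ on the side of $R$ lying in $\partial Z^\circ$, and equal to $0$ near the other three sides. Translation of $u$ by $\tilde\rho$ defines a diffeomorphism of $V$. It is $\tau_\gamma^{j,k}$ on $\partial Z^\circ$, and it has the form $\psi^{\pm1}$ on $\partial N$. By the claim we can correct it to be the identity on $\partial N$, and then it extends over $N$. □

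Call $(x,\theta)\mapsto(x,\theta+f(x))$, where $f:F\to S^1$, a *gauge map*.

LEMMA 2. *Suppose $Z$ has a section of square $-1$. Then every gauge map extends over $Z^\circ$. Moreover, if $\gamma$ is a nonseparating vanishing cycle, with either orientation, then $Z^\circ$ has a vanishing disc of slope $(1,1)$ on $\gamma$.*

*Proof.* We may assume that the section is constant, equal to $p\in F$, over the deleted disc. What remains of it is a vanishing disc of slope $(0,1)$ on every curve $\gamma$ through $p$. By Lemma 1, $\tau^{0,1}_\gamma$ extends. Up to isotopy these maps generate all gauge maps, since $[F,S^1]=H^1(F;\mathbb Z)$.

For the second statement, choose $f$ with $f(x,s)=x$ near $\gamma$, which is possible as $\gamma$ is nonseparating. Its gauge map preserves $\gamma\times S^1$ and $\partial_s$. An extension of this map carries the thimble to the required disc. □

*Discs built on pairs of pants.* Let $B$ be a disc with two holes. Then $(Z\#_{\rm id}Y)^\circ$ is obtained from $F\times B$ by filling the holes with $Z^\circ$ and $Y^\circ$. The next lemma produces discs which are present in neither summand.

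LEMMA 3. *Let $P\subset F$ be a pair of pants with oriented boundary $\alpha+\beta-\gamma$. Suppose that $Z^\circ$ has a vanishing disc of slope $(1,1)$ on $\alpha$, and $Y^\circ$ has one on $\beta$. Then $(Z\#_{\rm id}Y)^\circ$ has one on $\gamma$.*

*Proof.* Orient the three boundary circles of $B$ counterclockwise, so that $\partial B=\partial_0-\partial_1-\partial_2$. There is an orientation *reversing* diffeomorphism $h:B\to P$ taking $\partial_0,\partial_1,\partial_2$ to $\gamma,\alpha,\beta$. The graph of $h$ in $F\times B$ has three boundary curves of slope $(1,1)$. Cap off the two inner ones with the given discs. The result is an embedded disc.

The oriented normal bundle of the graph is $h^*TF$, and the framing $\partial_s$ is transverse to $\partial P$. With respect to this framing, $TF|_P$ has Euler number $\chi(P)=-1$. Since $h$ has degree $-1$, the graph contributes $+1$. So the new disc has self-intersection $-1-1+1=-1$. □

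From now on $Z$ is as in Theorem 2. Present $F$ as a double cover $q:F\to S^2$, with deck transformation $\iota$ and branch points $p_1,\dots,p_{2g+2}$ in this order on a line, so that $c_i=q^{-1}[p_i,p_{i+1}]$. The same formula defines one more curve, $c_{2g+1}$. Write $t_i=t_{c_i}$.

Cutting $F$ along $c_1,c_3,\dots,c_{2g+1}$ gives two planar halves. For $0\le j\le g-1$, let $\delta_j$ and $\delta_{-j}$ be the lifts, to the first and second half, of a round circle enclosing $p_1,\dots,p_{2j+2}$. Up to isotopy,

$$\delta_0=c_1,\qquad \delta_{g-1}=\delta_{-(g-1)}=c_{2g+1},$$

so we read the index modulo $2g-2$.

The curves $\delta_j$, together with $c_3,c_5,\dots,c_{2g-1}$, cut $F$ into a cycle of $2g-2$ pairs of pants $P_j$. We can orient the $\delta_j$ so that

$$\partial P_j=\delta_j+\beta_j-\delta_{j+1},$$

where $\beta_j$ is one of $c_3,\dots,c_{2g-1}$ with some orientation.

By Lemma 2, $Z^\circ$ has vanishing discs of slope $(1,1)$ on $\delta_0$ and on every $\beta_j$. By Lemma 3, each new summand moves the disc one step around the cycle. Thus, by induction:

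$$Z_m^\circ\ \text{ has a vanishing disc of slope }(1,1)\text{ on }\delta_{m-1}.\tag{1}$$

*The Euclidean algorithm on the fiber.* The following lemma is in the spirit of the generation theorems for higher spin mapping class groups [CS]. We give a direct proof, valid for all $g\geq2$.

LEMMA 4. *Let $\Gamma$ be a subgroup of the mapping class group of $F$ containing $t_1,\dots,t_{2g}$. Then $J=\{j: t_{\delta_j}\in\Gamma\}$ is a subgroup of $\mathbb Z/(2g-2)$.*

*Proof.* Put $p_\infty=p_{2g+2}$. Say that a circle in $S^2$ missing the branch points has *type* $j$, where $0\le j\le g-1$, if the side not containing $p_\infty$ contains $2j+2$ branch points.

The twists $t_1,\dots,t_{2g}$ cover the half twists generating the braid group of $p_1,\dots,p_{2g+1}$, and $(t_1\cdots t_{2g})^{2g+1}=\iota$. So all lifts of all circles of type $j$ lie in one $\Gamma$-orbit, which contains $\delta_{\pm j}$. In particular $J=-J$, and clearly $0\in J$.

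Let $A,A'\subset S^2$ be discs, each containing an even number of branch points, whose boundaries cross at exactly two points $x,y$. Suppose that the lens $A\cap A'$ contains exactly one branch point. Going around the lens exchanges the sheets. Hence a lift $\alpha$ of $\partial A$ meets a lift $\alpha'$ of $\partial A'$ exactly once, say over $x$.

One of the curves $t_\alpha^{\pm1}(\alpha')$ is the oriented smoothing of $\alpha\cup\alpha'$. Starting at $y$, its projection runs once around $A\cup A'$ and then once around the lens, in the same sense. The preimage of the lens is a disc, so reversing the second loop does not change the homotopy class in $F$. After this reversal and a small perturbation, the projection is an embedded circle. It encloses the branch points of $A\cup A'$ other than the one in the lens. We conclude that if the types of $\partial A$ and $\partial A'$ lie in $J$, then so does the type of this new circle.

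Given $0\le j\le i\le g-1$, distribute the branch points as follows, always with one in the lens. In each row $\partial A$ has type $i$ and $\partial A'$ has type $j$.

| case | $p_\infty$ lies | in $A-A'$ | in $A'-A$ | outside | new type |
|---|---|---|---|---|---|
| $i+j\le g-1$ | outside | $2i+1$ | $2j+1$ | $2(g-1-i-j)+1$ | $i+j$ |
| $i+j\ge g-1$ | in the lens | $2(g-1-i)+1$ | $2(g-1-j)+1$ | $2(i+j-g+1)+1$ | $2g-2-i-j$ |
| always | in $A-A'$ | $2(g-1-i)+1$ | $2j+1$ | $2(i-j)+1$ | $i-j$ |

Thus $i,j\in J$ implies $i\pm j\in J$. □

*Regluing the fiber sum.* Let $\Gamma_m$ be the group of mapping classes $\phi$ for which some map

$$\Phi(x,\theta)=(\phi(x),\theta+f(x))$$

extends over $Z_m^\circ$. By Lemma 1 applied to thimbles, $\Gamma_m$ contains $t_1,\dots,t_{2g}$. By Lemma 1 and (1), it contains $t_{\delta_{m-1}}$. So Lemma 4 gives

$$t_{\delta_j}\in\Gamma_m\quad\text{whenever }\gcd(m-1,2g-2)\text{ divides }j.\tag{2}$$

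Let $Y$ have a section of square $-1$, and let $\phi\in\Gamma_m$. The gluing map of $Z_m\#_\phi Y$ is the composite of three maps: first $\Phi$, then $(x,\theta)\mapsto(x,-\theta)$, then a gauge map. The first extends over $Z_m^\circ$, and by Lemma 2 the last extends over $Y^\circ$. Therefore

$$Z_m\#_\phi Y\cong Z_m\#_{\rm id}Y\qquad\text{for all }\phi\in\Gamma_m.\tag{3}$$

If $m-1$ is prime to $2g-2$, then by (2) the group $\Gamma_m$ contains $t_1,\dots,t_{2g},t_{\delta_1}$. These are the Humphries generators of the mapping class group. This proves Theorem 2. □

*Monodromy of the double covers.* Let $\Delta$ be the word $(t_1\cdots t_{2g})^{2g+1}$, whose product is $\iota$. Let $\Delta'$ be its letter by letter conjugate by $t_{2g+1}$.

Let $Z$ now be the Lefschetz fibration with monodromy $\Delta^2$. The chain relation $(t_1\cdots t_{2g})^{4g+2}=t_\partial$, on the surface with one boundary component, gives it a section of square $-1$. So $Z$ satisfies the hypotheses of Theorem 2.

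LEMMA 5. *For $n\geq2$, the surface $U_g(n)$ has monodromy $\Delta^{2n}$, and $X(g+1,gn)$ has monodromy $\Delta^{2n-2}\Delta'^{\,2}$. Hence*

$$U_g(n)\cong Z_{n-1}\#_{\rm id}Z,\qquad X(g+1,gn)\cong Z_{n-1}\#_\phi Z,\quad\phi=t_{2g+1}^{\pm1}.$$

*Proof.* We use a standard fact about Hurwitz moves. A subword whose product commutes with every letter of a factorization can be moved freely within it, and can be conjugated by any of these letters. All our letters commute with $\iota$, so this applies to each copy of $\Delta$ or $\Delta'$.

Let $P,Q$ be binary forms of degrees $k,l$ on $\mathbb P^1$, with simple and distinct zeros. On $\mathbb F_{|k-l|}$ choose homogeneous fiber coordinates $[u:v]$ such that $w=Pu/Qv$ is a rational function. For distinct nonzero constants $\lambda_i$, consider the curve

$$uv\prod_{i=1}^{2g}(Pu-\lambda_iQv)=0 .$$

Away from the zeros of $PQ$, the function $w$ trivializes the ruling, and the curve is the constant configuration $\{0,\infty,\lambda_1,\dots,\lambda_{2g}\}$. Label these points so that $0=p_{2g+2}$ and $\infty=p_{2g+1}$.

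Over a zero of $P$, the $2g+1$ branches other than $w=0$ meet at an ordinary multiple point, transversely to the fiber. Over a zero of $Q$, the same holds for the branches other than $w=\infty$.

A generic smoothing of such a point has braid monodromy $(\sigma_1\cdots\sigma_{2g})^{2g+1}$ on the strands involved, up to Hurwitz moves. Indeed, the generic smoothings form a connected family, and one can compute with a perturbation of $y^{2g+1}+x^{2g+1}=\epsilon$. Changing the identification of the strands conjugates this word by a braid, which does not affect its Hurwitz class. So in the double cover each zero of $P$ contributes $\Delta$, and each zero of $Q$ contributes $\Delta'$.

For $(k,l)=(2n,0)$, the component $u=0$ is $\sigma$, and it is disjoint from the others. Smoothing the others gives $U_g(n)$, with monodromy $\Delta^{2n}$.

For $(k,l)=(n,n)$, the curve has bidegree $(2g+2,2gn)$. Smoothing it gives $X(g+1,gn)$, with monodromy $\Delta^n\Delta'^{\,n}$. The letters of $\Delta$ and $\Delta'$ generate a group containing $t_{2g+1}$, because $t_{2g+1}t_{2g}t_{2g+1}^{-1}=t_{2g}^{-1}t_{2g+1}t_{2g}$. Keeping one copy of each, we can therefore convert $n-2$ copies of $\Delta'$ into $\Delta$.

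Finally, in genus at least 2 the monodromy factorization determines the fibration. □

*Proof of Theorem 1.* We first compute the divisibilities. We also write $F$ for the class of a fiber.

On $U_g(n)$, the preimage of $\sigma$ is a section $\Sigma$ of square $-n$, and

$$K=(2g-2)\Sigma+((2g-1)n-2)F.\tag{4}$$

Since $K\cdot F=2g-2$ and $K\cdot\Sigma=n-2$, we get

$$\operatorname{div}U_g(n)=\gcd(n-2,\,2g-2).$$

On $X(a,b)$ we have $K=(a-2)C+(b-2)F$, where $C$ is the preimage of a horizontal line. Take a smooth branch curve whose equation restricts to a square on a horizontal line. The preimage of that line splits, and a component $A$ has $A\cdot F=1$ and $A\cdot C=0$. Smooth branch curves form a connected family, so such a class always exists. By symmetry there is also a class $A'$ with $A'\cdot C=1$ and $A'\cdot F=0$. Hence $\operatorname{div}X(a,b)=\gcd(a-2,b-2)$, and in particular

$$\operatorname{div}X(g+1,gn)=\gcd(n-2,\,g-1).$$

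The two divisibilities agree exactly when $\gcd(n-2,2g-2)$ divides $g-1$. In that case, (2) with $m=n-1$ shows that $t_{2g+1}=t_{\delta_{g-1}}$ lies in $\Gamma_{n-1}$. Then (3) and Lemma 5 give

$$U_g(n)\cong X(g+1,gn).$$

Now let $S$ be any surface as in the second statement. Write its branch curve as an element of $|2L|$, where $L=a\sigma+(b+ae/2)\ell$. The double cover formulas give

$$K^2=4(a-2)(b-2),\qquad\chi(\mathcal O)=(a-1)(b-1)+1,\qquad\text{signature}=-4ab .$$

There are two cases.

- If $L\cdot\sigma\ge0$, then $L$ is nef and $H^1(2L)=0$. So the branch curve extends over a deformation of $\mathbb F_e$ to $\mathbb P^1\times\mathbb P^1$, and $S$ is diffeomorphic to $X(a,b)$. Here $a,b\ge3$, since $S$ is of general type.
- If $L\cdot\sigma<0$, then $\sigma$ is a component of the branch curve. By smoothness it is disjoint from the rest. So $S=U_g(n)$, with $(a,b)=(g+1,gn)$ and $e=2n$. General type and minimality force $g\geq2$ and $n\ge2$.

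The numbers $K^2$ and $\chi(\mathcal O)$ determine the unordered pair $\{a,b\}$. In the second case $a<b$, so they also determine $g$ and $n$. Thus for given Chern numbers the only candidates are $X(a,b)\cong X(b,a)$ and at most one $U_g(n)$. We have shown that these are diffeomorphic when their divisibilities agree.

Conversely, all these surfaces have negative signature and $p_g>0$. So a diffeomorphism between two of them preserves orientation, hence preserves $K^2$, $\chi(\mathcal O)$ and, by [W] and [FrM], $\operatorname{div}$. □

*Deformation types.* It remains to check that these diffeomorphisms do not come from deformations. For $g=2$ this is due to Horikawa.

PROPOSITION. *For $g\ge2$ and $n\ge3$, the surfaces $U_g(n)$ and $X(g+1,gn)$ are not deformation equivalent.*

*Proof.* Consider a smooth family, over a disc, of surfaces deformation equivalent to $U_g(n)$. They are simply connected, minimal and of general type. Suppose one member $S$ has a genus $g$ fibration $f:S\to\mathbb P^1$ with primitive fiber class $F$. We show that every member has a genus $g$ fibration with fiber class $F$.

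The relative invariants of $f$ are $K_f^2=4(g-1)gn$ and $\chi_f=g^2n$, so its slope is $4-4/g$. A relatively minimal fibration of this slope is hyperelliptic [Ko]. Its total space is then the minimal resolution of a double cover of some $\mathbb F_e$, branched along a reduced curve with simple singularities [H2].

Write the class of this curve as $2L$. Then $L\cdot\ell=g+1$ and $2L\cdot\sigma=2gn-(g+1)e$. As the curve is reduced, $2L\cdot\sigma\ge-e$, so $e\le2n$. The bundle $M=K_{\mathbb F_e}+L-2\ell$ therefore satisfies

$$M\cdot\ell=g-1,\qquad M\cdot\sigma=gn-\tfrac12(g-1)e-4\ge n-4\ge-1 .$$

Hence $H^1(M)=0$, and

$$H^1(S,f^*T_{\mathbb P^1})=H^1(\mathbb F_e,2\ell)\oplus H^1(\mathbb F_e,M)^*=0 .$$

By Kodaira's stability theorem [Kd], applied to the graph of $f$, the fibration extends to all nearby members. So $F$ has type $(1,1)$ and $h^0(F)\ge2$ on an open set of the disc. Both conditions are closed analytic, so they hold on the whole disc.

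On any member, let $F'$ be the moving part of $|F|$. Then $0<K\cdot F'\le2g-2$ and $F\cdot F'\ge F'^2\ge0$. Since $n\geq3$, we have $K^2>8(g-1)^2$. The Hodge index theorem gives

$$(F+F')^2\le 16(g-1)^2/K^2<2 .\tag{5}$$

So $F\cdot F'=F'^2=0$, and $F'$ is proportional to $F$. As $F$ is primitive and $K\cdot F'\le K\cdot F$, we get $F'=F$. Thus $|F|$ is a base point free pencil of genus $g$, as claimed.

A deformation from $U_g(n)$ to $X(g+1,gn)$ would therefore carry $F$ to the class of a genus $g$ fibration. Applying (5) to this class and the standard fiber class shows that they are equal. By (4), $K$ is congruent to a multiple of $F$ modulo $2g-2$ on $U_g(n)$. This fails on $X(g+1,gn)$, where $A'\cdot F=0$ and $A'\cdot K=g-1$. □

*Remark* 1. The last paragraph also shows that the diffeomorphisms of Theorem 1 between $U_g(n)$ and $X(g+1,gn)$ cannot match the fiber classes. This is the role of the gauge maps in (3): they preserve $F\times S^1$, but they add tori $\gamma\times S^1$ to the class of the fiber.

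*Remark* 2. The proof of Theorem 2 shows that every mapping class of the fiber of $Z_2$ is induced by a diffeomorphism of $Z_2$. Surfaces with this property were studied by Hirose and Yasuhara [HY], who extend Dehn twists by means of Hopf bands. A different construction of new sections in fiber sums is given in [LS].

*Remark* 3. We have not compared the canonical symplectic forms, as [AAK] does in genus 2. Nor have we treated $\mathbb F_e$ with $e$ odd. In odd genus, a double cover of $\mathbb F_1$ can share all three invariants with a double cover of $\mathbb F_0$, and our argument does not decide whether they are diffeomorphic.

## References

[A] S. Akbulut, Scharlemann's manifold is standard, Ann. of Math. **149** (1999), 497–510.

[AAK] A. Akhmedov, D. Auroux and L. Katzarkov, Canonical symplectic forms on Horikawa surfaces, arXiv:2612.00600.

[AK] A. Akhmedov and L. Katzarkov, Diffeomorphisms between Horikawa surfaces on the Noether line, arXiv:2612.00580.

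[Au] D. Auroux, The canonical pencils on Horikawa surfaces, Geom. Topol. **10** (2006), 2173–2217.

[CS] A. Calderon and N. Salter, Higher spin mapping class groups and Teichmüller components of strata of abelian differentials, Adv. Math. **389** (2021).

[CW] F. Catanese and B. Wajnryb, Diffeomorphism of simply connected algebraic surfaces, J. Differential Geom. **76** (2007), 177–213.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton Univ. Press, 2012.

[FrM] R. Friedman and J. Morgan, Algebraic surfaces and Seiberg–Witten invariants, J. Algebraic Geom. **6** (1997), 445–479.

[G] R. Gompf, More Cappell–Shaneson spheres are standard, Algebr. Geom. Topol. **10** (2010), 1665–1681.

[GS] R. Gompf and A. Stipsicz, *4-Manifolds and Kirby Calculus*, Amer. Math. Soc., 1999.

[HY] S. Hirose and A. Yasuhara, Surfaces in 4-manifolds and their mapping class groups, Topology **47** (2008), 41–50.

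[H1] E. Horikawa, Algebraic surfaces of general type with small $c_1^2$, I, Ann. of Math. **104** (1976), 357–387.

[H2] ______, Algebraic surfaces of general type with small $c_1^2$, V, J. Fac. Sci. Univ. Tokyo Sect. IA Math. **28** (1981), 745–755.

[Ki] R. Kirby (ed.), Problems in low-dimensional topology, *Geometric Topology* (Athens, GA, 1993), Amer. Math. Soc., 1997.

[Kd] K. Kodaira, On stability of compact submanifolds of complex manifolds, Amer. J. Math. **85** (1963), 79–94.

[Ko] K. Konno, Nonhyperelliptic fibrations of small genus and certain irregular canonical surfaces, Ann. Scuola Norm. Sup. Pisa **20** (1993), 575–595.

[LS] S. E. B. Lee and C. A. Serván, Lefschetz fibrations with infinitely many sections, arXiv:2409.15265.

[M] M. Manetti, On the moduli space of diffeomorphic algebraic surfaces, Invent. Math. **143** (2001), 29–76.

[W] E. Witten, Monopoles and four-manifolds, Math. Res. Lett. **1** (1994), 769–796.
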